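\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\fin{\ \ \ \ \fbox{}\vskip 4pt}

\begin{document}\thispagestyle{empty}

\begin{center}{\Large\bf Coexistence and failure of the sharp threshold\\[2mm]
in a predator-prey model with double free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\noindent{\bf Abstract.}
We consider the Lotka-Volterra model of Wang and Zhao, in which a predator invades through two Stefan fronts, and close two gaps in its spreading-vanishing theory. First, whenever a coexistence state exists, every spreading solution converges to it, with no weak hunting condition. The convergence is exponential, and if the initial prey density is bounded away from zero it holds throughout the habitat, up to a layer at each front. Second, there is in general no sharp threshold for the Stefan coefficient $\mu$. Given any two disjoint compact subsets of $(0,\infty)$, there are coefficients and initial data for which the predator spreads for every $\mu$ in the first set and vanishes for every $\mu$ in the second. On the other hand, we prove that the threshold is sharp when the predation rate or the initial predator population is sufficiently small.
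\end{quote}

\section{Introduction}

A basic question about an introduced species is whether it will establish itself, and what community it leaves behind its front. Du and Lin \cite{DL} studied this question for the logistic equation with a moving boundary, which after scaling reads
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u), &t>0,\ \ 0<x<h(t),\\[1mm]
u_x(t,0)=u(t,h(t))=0,\ \ h'(t)=-\mu u_x(t,h(t)),\ \ &t>0.
\end{array}\right.
\end{equation}
They found exactly two possible outcomes:

$\bullet$ {\bf Spreading}: $h(t)/t$ has a positive limit and $u\to1$;

$\bullet$ {\bf Vanishing}: $h(t)\le\pi/2$ for all $t$ and $u\to0$.\\
Spreading always occurs if $h(0)\ge\pi/2$. Otherwise there is a sharp threshold $\mu^*$, and spreading occurs if and only if $\mu>\mu^*$. See also \cite{BDK}.

Wang and Zhao \cite{WZ} let the invader be a predator $u$ feeding on a resident prey $v$:
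\begin{equation}\label{1.2}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u+av), &t>0,\ \ g(t)<x<h(t),\\[1mm]
u(t,x)=0, &t\ge0,\ \ x\notin(g(t),h(t)),\\[1mm]
v_t-Dv_{xx}=v(b-v-cu), &t>0,\ \ x\in\R,\\[1mm]
g'(t)=-\mu u_x(t,g(t)),\ \ h'(t)=-\mu u_x(t,h(t)),\ \ &t\ge0,\\[1mm]
-g(0)=h(0)=h_0,\ \ u(0,\cdot)=u_0,\ \ v(0,\cdot)=v_0.&
\end{array}\right.
\end{equation}
Here $a,b,c,D,h_0,\mu$ are positive constants, and
\begin{equation}\label{1.3}
u_0\in C^2([-h_0,h_0]),\ \ u_0(\pm h_0)=0,\ \ u_0>0\ \mbox{in}\ (-h_0,h_0);\quad v_0\in C_b(\R),\ \ v_0>0.
\end{equation}
Put $\Lambda=\pi/\sqrt{1+ab}$. They proved that either $h(t)-g(t)\le\Lambda$ for all $t$ and $(u,v)\to(0,b)$ (vanishing), or both fronts go to infinity (spreading). In the spreading case they showed that $(u,v)\to(1,0)$ if $b\le c$, and that
\[
(u,v)\to(u^*,v^*):=\Big(\frac{1+ab}{1+ac},\ \frac{b-c}{1+ac}\Big)
\]
in the weakly hunting case $b>c$, $ac<1$. For $2h_0<\Lambda$ they obtained two numbers $\mu_*\le\mu^*$, with vanishing for $\mu\le\mu_*$ and spreading for $\mu>\mu^*$. This leaves two questions. What is the limit when $b>c$ and $ac\ge1$? Is $\mu_*=\mu^*$, as for (\ref{1.1})? We answer both.
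\begin{quote}
(i) For all $b>c$, spreading solutions converge to $(u^*,v^*)$ exponentially fast. If $\inf v_0>0$, the error at every point of the habitat is exponentially small in the distance to the nearer front (Theorem \ref{th3.1}).

(ii) The equality $\mu_*=\mu^*$ is false in general. For any $b,c,D$ and large $a$, spreading and vanishing can alternate any prescribed number of times as $\mu$ increases. If $c$ may also be chosen, the two outcomes can be prescribed on any two disjoint compact sets of values of $\mu$ (Theorem \ref{th4.1}).

(iii) Let $u_0=\sigma\varphi$ with $\sigma\le1$ and $\varphi'(\pm h_0)\ne0$, and let $\inf v_0>0$. Then $\mu_*=\mu^*$ if $c\sigma$ is sufficiently small (Theorem \ref{th4.2}).
\end{quote}

The condition $ac<1$ in \cite{WZ} comes from an iteration of upper and lower bounds, and it also appears for the related models in \cite{W,WZh}. In the model of \cite{WZh}, convergence on linearly growing intervals is proved under the further condition $b>c(1+ab)$, in our notation. For (i) we use instead the classical entropy of Volterra and Goh \cite{Goh}. For Cauchy problems, Lyapunov functions were used to identify the state behind a front by Ducrot, Giletti and Matano \cite{DGM} for equal diffusion rates, and by Guo and Shimojo \cite{GS}, with a spatial weight, for unequal ones. Those arguments need uniform positive lower bounds for the densities. We borrow the idea of localizing the entropy, and a Hardy inequality allows us to work with Gaussian lower bounds only.

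We know of no earlier result of the type (ii) or (iii) for (\ref{1.2}). The mechanism in (ii) is overcompensation, familiar from Ricker's map \cite{Ri}: a larger outbreak of the predator depletes the prey and weakens the next outbreak. Result (iii) is in the spirit of Smith and Thieme's observation \cite{ST} that a small delayed negative feedback need not destroy monotonicity.

Section 2 collects known facts. Section 3 treats the long time behavior, and Section 4 the dependence on $\mu$. Section 5 contains a short discussion. An integral equation used in Section 4 is analysed in the Appendix.

\section{Preliminaries}

Throughout, $C$ denotes a positive constant that may change from line to line, $\|\cdot\|_1$ is the norm of $L^1(\R)$, and
\[
d(t,x)=\min\{x-g(t),\,h(t)-x\}.
\]
The following proposition is contained in Sections 2, 4 and 5 of \cite{WZ}. We use the numbering of the arXiv version of December 2013.

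\begin{prop}\label{p2.1}
{\rm(i)} Problem $(\ref{1.2})$ has a unique global solution, and $u_x$ is continuous up to the free boundaries and up to $t=0$. We have $u>0$ in the habitat,
\[
0<v\le\max\{b,\|v_0\|_\infty\},\qquad u\le\max\big\{\|u_0\|_\infty,\,1+a\max\{b,\|v_0\|_\infty\}\big\},
\]
and $0<-g'(t),\,h'(t)\le M$ for $t>0$, with some constant $M$.

{\rm(ii)} Either $h(t)-g(t)\le\Lambda$ for all $t$, or $-g(t),h(t)\to\infty$.

{\rm(iii)} Let $2h_0<\Lambda$. The set of $\mu$ for which vanishing occurs has a largest element $\mu^*$ and contains a largest interval $(0,\mu_*]$. Moreover,
\begin{equation}\label{2.1}
\frac{C^{-1}}{\|u_0\|_\infty}\le\mu_*\le\mu^*\le
\frac{\max\{1,\|u_0\|_\infty\}(\pi^2-4h_0^2)}{2\int_{-h_0}^{h_0}(x+h_0)u_0\,dx},
\end{equation}
where $C$ depends only on $a,b,h_0$ and $\|v_0\|_\infty$.
\end{prop}

The bounds (\ref{2.1}) are Lemma 5.1 of \cite{WZ} and the formula for $\mu_0$ in the proof of Lemma 5.2 there.

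\begin{lem}\label{l2.1}
Suppose that spreading occurs. Then
\begin{equation}\label{2.2}
\|u(t,\cdot)\|_{C^{3/2}([g(t),h(t)])}+\|v(t,\cdot)\|_{C^1(\R)}\le C\quad\mbox{for}\ t\ge1,
\end{equation}
and there is $k\in(0,M]$ such that $-g(t),h(t)\ge kt$ for large $t$.
\end{lem}

{\bf Proof.} In each of the coordinates $x$, $x-h(t)$ and $x-g(t)$, the equations are linear equations with bounded coefficients and bounded solutions. Interior and boundary $L^p$ estimates on cylinders of fixed size give (\ref{2.2}). Next choose $T$ with $[-2,2]\subset(g(T),h(T))$. Start (\ref{1.1}) at time $T$ from the interval $[0,2]$ and a small initial function, and extend its solution evenly. By the scalar comparison principle of \cite{DL}, its habitat stays inside $[g(t),h(t)]$. Since $2>\pi/2$, it spreads with positive speed.\fin

\section{Long time behavior in the coexistence case}

The vanishing case and the case $b\le c$ are settled in \cite{WZ}. The following theorem covers all remaining cases.

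\begin{theo}\label{th3.1}
Assume that $b>c$ and that spreading occurs. There are $C,\kappa>0$ such that
\begin{equation}\label{3.1}
|u(t,x)-u^*|+|v(t,x)-v^*|\le Ce^{-\kappa t}\quad\mbox{for}\ t\ge0,\ |x|\le\kappa t.
\end{equation}
If $\inf_\R v_0>0$, they can be chosen so that also
\begin{equation}\label{3.2}
|u(t,x)-u^*|+|v(t,x)-v^*|\le Ce^{-\kappa d(t,x)}\quad\mbox{for}\ t\ge0,\ g(t)\le x\le h(t).
\end{equation}
\end{theo}

In this section constants may depend on the given solution. We first derive rough lower bounds.

\begin{lem}\label{l3.1}
Suppose that spreading occurs, and put $L=M+1$. There are $T\ge1$ and $C$ such that, for $t\ge T$ and $d(t,x)\ge L$,
\[
u(t,x)\ge e^{-Cd(t,x)^2},\qquad v(t,x)\ge e^{-C(t+x^2)}.
\]
If $\inf v_0>0$, then also $v(t,x)\ge e^{-Cd(t,x)^2}$ there.
\end{lem}

{\bf Proof.} Choose $T\ge2$ with $h(T-1)-g(T-1)\ge8\pi$. For $t\ge T-1$ set
\[
N(t)=\int_0^{4\pi}u(t,h(t)-y)\chi(y)\,dy,\qquad\chi(y)=\sin^2(y/4).
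\]
Since $\chi$ and $\chi'$ vanish at $0$ and $4\pi$,
\[
N'(t)=\int_0^{4\pi}u\,\big[\chi''+h'\chi'+(1-u+av)\chi\big]dy.
\]
By (\ref{2.2}) and compactness, there is $\nu>0$ such that $N(t)\le\nu$ implies $u\le1/2$ on $[h(t)-4\pi,h(t)]$ and $h'(t)\le1/4$. As $\chi''+\chi/2\ge1/8$ and $|\chi'|\le1/4$, it then implies $N'(t)>0$. Thus $N$ has a positive lower bound. Since $u$ is bounded, there is $\eta\in(0,1)$ with
\[
\int_{h(t)-4\pi}^{h(t)-\eta}u(t,y)\,dy\ge\eta\quad\mbox{for}\ t\ge T-1,
\]
and likewise at the left front.

The Dirichlet heat kernel of an interval, at time $1$, is at least $c_\eta e^{-(x-y)^2/4}$ when $x$ and $y$ are at distance at least $\eta$ from the endpoints. Indeed, a Brownian bridge stays within $\eta$ of its chord with a probability depending only on $\eta$. If $d(t,x)\ge L$, then $d(t-1,x)\ge1$. Apply the kernel bound to $u_t\ge u_{xx}-Cu$ on $[t-1,t]\times[g(t-1),h(t-1)]$, using the mass at the nearer front. This gives the estimate for $u$.

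The first estimate for $v$ follows from $v_t\ge Dv_{xx}-Cv$ and the heat kernel on $\R$. Now let $\nu_1=\min\{b/2,\inf v_0\}>0$. The function
\[
\underline v=\nu_1\sin\Big(\min\big\{\sqrt{b/(2D)}\,(x-h(t)),\ \pi/2\big\}\Big)
\]
is a lower solution of $v_t-Dv_{xx}=v(b-v)$ in $x>h(t)$, because $\underline v_t\le0$ and $-D\underline v_{xx}\le b\underline v/2$. Hence $v\ge\nu_1$ beyond a fixed distance ahead of the right front, and similarly on the left. The heat kernel on $[t-1,t]\times\R$ gives the last estimate.\fin

The next lemma turns such bounds into convergence.

\begin{lem}\label{l3.2}
Assume that $b>c$ and that spreading occurs. For every $C_1$ there are $C,\kappa>0$ with the following property. Let $x_0\in\R$, $t_0\ge1$, and let $r$ be a Lipschitz function on $[t_0,\infty)$ with $2\le r(t_0)\le C_1$ and $0\le r'\le M$. If
\[
u(t,x),\ v(t,x)\ge e^{-C_1r(t)^2}\quad\mbox{for}\ t\ge t_0,\ |x-x_0|\le r(t),
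\]
then $|u-u^*|+|v-v^*|\le Ce^{-\kappa r(t)}$ for $t\ge t_0$ and $|x-x_0|\le\kappa r(t)$.
\end{lem}

{\bf Proof.} Translate $x_0$ to $0$. Put $U=\ln(u/u^*)$, $V=\ln(v/v^*)$ and
\begin{gather*}
H=cu^*(e^U-1-U)+av^*(e^V-1-V),\qquad Q=c(u-u^*)^2+a(v-v^*)^2,\\
J=cu^*U_x^2+aDv^*V_x^2,\qquad F=c(u-u^*)U_x+aD(v-v^*)V_x.
\end{gather*}
In the derivative of $H$ the terms $\pm ac(u-u^*)(v-v^*)$ cancel, and we obtain
\[
H_t=F_x-J-Q,\qquad F^2\le C_0^2QJ,\quad\mbox{where}\ \ C_0^2=\max\{1/u^*,D/v^*\}.
\]
Since $u$ and $v$ are bounded, $C^{-1}Q\le H\le C(U^2+V^2)$. The hypothesis gives $H\le Cr^2$ for $|x|\le r$. Let $\ep=1/(3C_0)$ and
\[
\zeta=\big(e^{-\ep|x|}-e^{-\ep r(t)}\big)_+,\qquad E(t)=\int\zeta^2H\,dx,\qquad I(t)=\int\zeta^2(J+Q)\,dx.
\]
On the support of $\zeta$ we have $|\zeta_x|=\ep(\zeta+e^{-\ep r})$ and $0\le\zeta_t\le\ep Me^{-\ep r}$. Hence
\[
2|\zeta\zeta_xF|\le\tfrac12\zeta^2J+2C_0^2\zeta_x^2Q\le\tfrac12\zeta^2(J+Q)+Ce^{-2\ep r},
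\]
and therefore, for almost every $t$,
\begin{equation}\label{3.3}
E'\le-\tfrac12I+Ce^{-\ep r/2}.
\end{equation}

We claim that
\begin{equation}\label{3.4}
I\ge C^{-1}\min\{E,1\}.
\end{equation}
On $[-1,1]$ the weight $\zeta$ has a fixed positive lower bound, and $u_x^2+v_x^2\le CJ$. Sobolev's inequality gives $Q(t,0)\le CI$. So if $I$ is below a fixed small constant, then $U(t,0)^2+V(t,0)^2\le CI$. For a $C^1$ function $f$ with $f(0)=0$, the inequality $|\zeta_x|\ge\ep\zeta$ and integration by parts on each half line yield
\[
2\ep\int\zeta^2f^2\le\int|(\zeta^2)_x|f^2\le2\int\zeta^2|ff_x|,\qquad\mbox{so}\qquad\int\zeta^2f^2\le\ep^{-2}\int\zeta^2f_x^2.
\]
Taking $f=U-U(t,0)$ and $f=V-V(t,0)$, we find $E\le CI$ when $I$ is small. This proves (\ref{3.4}).

By (\ref{3.3}) and (\ref{3.4}), there is $r_0\ge C_1$ such that $E'<0$ when $E\ge1$ and $r\ge r_0$. While $r\le r_0$ we have $E\le Cr_0^2$. Thus $E\le C$ for all $t\ge t_0$, and consequently $E'\le-\kappa_1E+Ce^{-\ep r/2}$ for some $\kappa_1>0$. With $\kappa_2=\min\{\ep/2,\kappa_1/(2M)\}$ this gives
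\[
(e^{\kappa_2r}E)'\le-\tfrac12\kappa_1e^{\kappa_2r}E+C,
\]
so $E\le Ce^{-\kappa_2r}$. Finally, let $\kappa\le1/2$ and $|x|\le\kappa r$. For large $r$, the Lipschitz bound in (\ref{2.2}) implies
\[
Q(t,x)^{3/2}\le C\int_{x-1}^{x+1}Q(t,y)\,dy\le Ce^{2\ep\kappa r}E\le Ce^{(2\ep\kappa-\kappa_2)r}.
\]
The conclusion follows for small $\kappa$, since it is trivial for bounded $r$.\fin

{\bf Proof of Theorem \ref{th3.1}.} Take $x_0=0$, $r(t)=kt/2$ and a large $t_0$, with $k$ from Lemma \ref{l2.1}. For $|x|\le r(t)$ we have $L\le d(t,x)\le h_0+Mt$. Lemmas \ref{l3.1} and \ref{l3.2} give (\ref{3.1}).

Let $\inf v_0>0$ and $x_0\in\R$. Let $t_0$ be the first time $t\ge T$ with $d(t,x_0)\ge L+2$, and put $r(t)=d(t,x_0)-L$. Then $0\le r'\le M$ and $r(t_0)\le h(T)-g(T)$. Moreover $L\le d(t,x)\le2r(t)+L$ for $|x-x_0|\le r(t)$. Hence Lemma \ref{l3.2} applies with $C_1$ independent of $x_0$, and gives (\ref{3.2}) at $x_0$ for $t\ge t_0$. For $t<t_0$, $d(t,x_0)$ is bounded above independently of $x_0$, so (\ref{3.2}) holds after enlarging $C$.\fin

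\section{The dependence of spreading and vanishing on $\mu$}

\subsection{Alternating case ($\mu_*<\mu^*$)}

\begin{theo}\label{th4.1}
Let $b,D,c_0>0$, and let $\cS,\cV$ be disjoint compact subsets of $(0,\infty)$. There are $a_0,C>0$ such that, for all $a\ge a_0$ and $c\ge c_0$, one can find $h_0<\Lambda/2$ and even analytic functions $u_0,v_0$ satisfying $(\ref{1.3})$ and $\|v_0-b\|_\infty\le C/a$, with the following property. For
\begin{equation}\label{4.1}
\mu=\frac{\pi abc}{2(1+ab)^{5/2}}\,m,
\end{equation}
spreading occurs for every $m\in\cS$ and vanishing occurs for every $m\in\cV$.
\end{theo}

The data do not depend on $m$. Taking $\cS=\{1,3,\dots,2n-1\}$ and $\cV=\{2,4,\dots,2n\}$, we see that for any $b,c,D$ and large $a$ the outcome can change at least $2n$ times, and $\mu^*/\mu_*$ can exceed $2n$. Taking $c=2(1+ab)^{5/2}/(\pi ab)$, we have $\mu=m$, so the outcomes are prescribed on $\cS$ and $\cV$ themselves.

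We may assume that both sets are nonempty. The proof reduces (\ref{1.2}), for large $a$, to the integral equation
\begin{equation}\label{4.2}
P(t)=G(t)\exp\Big\{\int_0^tk_m(t-s)P(s)\,ds\Big\},
\end{equation}
where
\[
k_m(t)=mt-\int_0^tK(s)\,ds,\qquad K(t)=\frac{e^{-bt}}{\sqrt{4\pi Dt}}.
\]
Here $P$ is the scaled predator population. The term $mt$ is the gain from enlarging the habitat, and the integral of $K$ is the loss from depleting the prey. The next proposition is proved in the Appendix.

\begin{prop}\label{p4.1}
There are $\lambda_0,\delta,T_0,C>0$ and a real polynomial $\Pi$ such that, for
\begin{equation}\label{4.3}
G(t)=\exp\{-\lambda_0t+\Pi(e^{-bt})\},
\end{equation}
the following hold.

{\rm(a)} For $m\in\cS$, equation $(\ref{4.2})$ has a continuous solution on $[0,T_0]$, and $m\int_0^{T_0}P\ge\lambda_0+3\delta$.

{\rm(b)} For $m\in\cV$, it has a continuous solution on $[0,\infty)$, and $m\int_0^\infty P\le\lambda_0-3\delta$.

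\noindent In both cases $P(t)\le Ce^{-\delta t}$ on the stated interval.
\end{prop}

Fix these objects, write $\Pi(z)=\sum_j\alpha_jz^j$, and put
\[
f(t)=\frac{d}{dt}\Pi(e^{-bt}),\qquad\rho_0(x)=-b\sum_{j\ge1}j\alpha_j\cos\Big(\sqrt{(j-1)b/D}\;x\Big).
\]
The solution of $\rho_t=D\rho_{xx}-b\rho$ with initial value $\rho_0$ equals $f(t)$ at $x=0$. With $\omega=\sqrt{1+ab}$ we choose
\begin{equation}\label{4.4}
h_0=\frac{\pi}{2\sqrt{\omega^2+\lambda_0}},\qquad u_0(x)=\frac{\omega G(0)}{2abc}\cos\frac{\pi x}{2h_0},\qquad v_0(x)=b+\frac{\rho_0(x)}a.
\end{equation}
For large $a$ we have $0<v_0\le2b$, so $0<v\le2b$. By uniqueness the solution is even and $g=-h$. Define
\[
p=abc\,u,\quad\rho=a(v-b),\quad q(t)=\frac{\pi}{2h(t)},\quad\lambda(t)=\omega^2-q(t)^2,\quad\phi=\cos(q(t)x).
\]
Then $\lambda(0)=-\lambda_0$, and $\lambda(t)>0$ exactly when $2h(t)>\Lambda$. Under (\ref{4.1}), problem (\ref{1.2}) becomes
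\begin{equation}\label{4.5}
\left\{\begin{array}{ll}
p_t=p_{xx}+(q^2+\lambda+\rho-u)p,\ \ &|x|<h(t),\\[1mm]
\rho_t=D\rho_{xx}-v\rho-vp/b,&x\in\R,\\[1mm]
\lambda'=-2mq^3\omega^{-5}p_x(t,h(t)).&
\end{array}\right.
\end{equation}
We record three consequences. Since $-v\rho\le-b\rho$,
\begin{equation}\label{4.6}
\rho\le\|\rho_0\|_\infty e^{-bt}.
\end{equation}
Comparing slopes at $x=h(t)$, for any number $\beta$,
\begin{equation}\label{4.7}
p(t,\cdot)\le\tfrac12\omega\beta\phi\quad\Longrightarrow\quad\lambda'(t)\le m\beta(q/\omega)^4,
\end{equation}
and the same holds with both inequalities reversed. Finally, for $|x|\le h(t)$,
\begin{equation}\label{4.8}
\phi_{xx}+q^2\phi=0,\qquad\phi_t=\frac{\lambda'}{2q^2}\,qx\sin(qx)\ge0.
\end{equation}

\begin{lem}\label{l4.1}
Fix $T,N>0$. Let $m\in\cS\cup\cV$, and suppose that $(\ref{4.2})$ has a continuous solution $P\le N$ on $[0,T]$. Then, as $a\to\infty$,
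\begin{equation}\label{4.9}
p=\tfrac12\omega P(t)\phi\,\big(1+O(\omega^{-1})\big),\qquad\lambda(t)=-\lambda_0+m\int_0^tP(s)\,ds+O(\omega^{-1}),
\end{equation}
uniformly for $0\le t\le T$, $|x|<h(t)$, $c\ge c_0$ and all such $m$.
\end{lem}

{\bf Proof.} The function $\sup_{|x|<h(t)}p/(\omega\phi)$ is continuous in $t$ and is at most $N/2$ at $t=0$. Let $[0,T']\subset[0,T]$ be the largest interval on which it is at most $N$. It suffices to prove (\ref{4.9}) on $[0,T']$ with constants independent of $T'$, for this forces $T'=T$ when $a$ is large.

{\it Step 1: The prey.} On $[0,T']$ we have $q^2\le\omega^2+\lambda_0$, so (\ref{4.7}) gives $0\le\lambda'\le C$. Hence
\[
\lambda=O(1),\quad q/\omega=1+O(\omega^{-2}),\quad\phi_t=O(\omega^{-2}),\quad\|p(t)\|_1=O(1),\quad u=O(\omega^{-1}).
\]
Since $0<v\le2b$, the second equation of (\ref{4.5}) yields
\[
|\rho|\le\|\rho_0\|_\infty+2\int_0^t\frac{\|p(s)\|_1\,ds}{\sqrt{4\pi D(t-s)}}\le C.
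\]
Write that equation as $\rho_t=D\rho_{xx}-b\rho-p-\rho(b\rho+p)/(ab)$ and use Duhamel's formula. The last term contributes $O(1/a)$. For $|x|\le h(t)=O(\omega^{-1})$, the initial value contributes $f(t)+O(\omega^{-1})$. The term $-p$ is integrated against $K(t-s)e^{-(x-y)^2/(4D(t-s))}$ with $|x-y|\le C/\omega$, and
\[
\int_0^\infty s^{-1/2}\big(1-e^{-C/(\omega^2s)}\big)ds=O(\omega^{-1}).
\]
Therefore
\begin{equation}\label{4.10}
\rho(t,x)=f(t)-\int_0^tK(t-s)\|p(s)\|_1\,ds+O(\omega^{-1})\quad\mbox{for}\ |x|\le h(t).
\end{equation}

{\it Step 2: The predator.} Set
\[
\tilde P(t)=G(0)\exp\int_0^t\big(\lambda(s)+\rho(s,0)\big)ds,\qquad W=\frac{2p}{\omega\tilde P}.
\]
Then $\tilde P\le C$, $W=\phi$ at $t=0$, and
\[
W_t=W_{xx}+(q^2+R)W,\qquad R=\rho(t,x)-\rho(t,0)-u.
\]
By Step 1, $|R|\le C_1/\omega$. By (\ref{4.8}), $e^{C_1t/\omega}\phi$ is an upper solution. For $\psi=\phi+\omega^{-3}\phi^2$ and large $\omega$,
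\[
\psi_t-\psi_{xx}-q^2\psi\le C\omega^{-2}-q^2\omega^{-3}(2-3\phi^2)\le4\psi/\omega.
\]
Thus $(1+\omega^{-3})^{-1}e^{-(C_1+4)t/\omega}\psi$ is a lower solution. It follows that $W=\phi\,(1+O(\omega^{-1}))$. By integration and by (\ref{4.7}),
\begin{equation}\label{4.11}
\|p(t)\|_1=\tilde P(t)+O(\omega^{-1}),\qquad\lambda'(t)=m\tilde P(t)+O(\omega^{-1}).
\end{equation}

{\it Step 3: The integral equation.} Inserting (\ref{4.10}) and (\ref{4.11}) in the definition of $\tilde P$, we get
\[
\ln\tilde P(t)=\ln G(t)+\int_0^tk_m(t-s)\tilde P(s)\,ds+O(\omega^{-1}).
\]
As $P$ and $\tilde P$ are bounded, $|\tilde P-P|\le C|\ln\tilde P-\ln P|$. Gronwall's inequality gives $\ln\tilde P-\ln P=O(\omega^{-1})$, and (\ref{4.9}) follows.\fin

{\bf Proof of Theorem \ref{th4.1}.} We use the data (\ref{4.4}). For $m\in\cS$ and large $a$, Proposition \ref{p4.1}(a) and Lemma \ref{l4.1} give $\lambda(T_0)>0$. Then $2h(T_0)>\Lambda$, and spreading occurs.

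Let $\beta=\delta^2/(5\max\cV)$. Fix $T$ such that $\|\rho_0\|_\infty e^{-bT}\le\delta/2$ and $P(T)\le\beta/2$ for all $m\in\cV$. For large $a$ and all $m\in\cV$, Proposition \ref{p4.1}(b) and Lemma \ref{l4.1} give
\[
\lambda(T)\le-2\delta,\qquad p(T,\cdot)\le\tfrac12\omega\beta\phi.
\]
Also $(q/\omega)^4\le2$ at all times. As long as $\lambda\le-\delta$, we have $\lambda+\rho\le-\delta/2$ for $t\ge T$, by (\ref{4.6}). By (\ref{4.8}), $\frac12\omega\beta e^{-\delta(t-T)/2}\phi$ is then an upper solution for $p$, and (\ref{4.7}) yields
\[
\lambda(t)\le-2\delta+4m\beta/\delta\le-6\delta/5.
\]
So $\lambda$ never reaches $-\delta$. Hence $2h(t)<\Lambda$ for all $t$, and vanishing occurs.\fin

\subsection{Sharp case ($\mu_*=\mu^*$)}

\begin{theo}\label{th4.2}
Fix $a,b,D>0$ and $h_0<\Lambda/2$. Let $(\varphi,v_0)$ satisfy $(\ref{1.3})$, with $\varphi'(\pm h_0)\ne0$ and $\inf v_0>0$. There is $\ep_0>0$ such that $\mu_*=\mu^*$ whenever $u_0=\sigma\varphi$, $0<\sigma\le1$ and $c\sigma\le\ep_0$. In that case spreading occurs if and only if $\mu>\mu^*$.
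\end{theo}

{\bf Proof.} Put $\ep=c\sigma\le1$. Suppose that $\mu_*\le\mu_1<\mu_2=\mu^*$. It suffices to show that vanishing occurs for every such $\mu_1$. Let $(u_i,v_i,g_i,h_i)$ be the solution for $\mu_i$, let $d_i$ be its distance function, and set
\[
w_i=\mu_iu_i,\quad r_i=1-u_i+av_i,\quad\Omega_i=(g_i,h_i),\quad\ell_i=h_i-g_i,\quad\delta=\mu_2/\mu_1-1.
\]
Then $w_{it}=w_{ixx}+r_iw_i$ in $\Omega_i$, the fronts move with velocity $-w_{ix}$, and $\ell_2\le\Lambda$. Let $T\in[0,\infty]$ be maximal such that
\[
w:=w_2-w_1\ge0\quad\mbox{for}\ 0\le t\le T.
\]
For these times $\Omega_1\subset\Omega_2$, so it is enough to prove $T=\infty$. All constants below are independent of $\sigma,c,\mu_1,\mu_2$ and $T$, and estimates involving the first solution are for $t\le T$. By Proposition \ref{p2.1},
\[
C^{-1}\le\sigma\mu_i\le C,\qquad\delta\le C,\qquad|r_i|\le C.
\]

{\it Step 1: Estimates in terms of $A(t)=\|w_2(t,\cdot)\|_\infty$.} Let $\Gamma$ be the heat kernel and let $C_2\ge\sup|r_2|$. For $t\le s<t+1$ put
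\[
\psi(s,x)=e^{-C_2(t+1-s)}\,\Gamma(t+1-s,x-2\Lambda).
\]
On $[-\Lambda,\Lambda]\supset\Omega_2$ this function is bounded, is at least $C^{-1}$ at $s=t$, and tends to $0$ as $s\to t+1$. Since $\psi_s+\psi_{xx}+r_2\psi\ge0$, we have $\frac d{ds}\int w_2\psi\ge-C\ell_2'$. Hence $\|w_2(t)\|_1\le C(\ell_2(t+1)-\ell_2(t))$. As $A\le C$ on $[0,1]$ and $A(t+1)\le C\|w_2(t)\|_1$, it follows that
\begin{equation}\label{4.12}
A\le C,\qquad\int_0^\infty A\,dt\le C.
\end{equation}
The quadratic barrier in the proof of \cite[Lemma 2.1]{WZ}, applied to $w_i$, now gives $-g_i',h_i'\le C$.

Map $\Omega_i(t)$ affinely onto $(0,1)$. The operator $\partial_t-\partial_x^2-r_i$ and its adjoint become uniformly parabolic with bounded coefficients. So its Dirichlet Green function satisfies the standard estimate
\begin{equation}\label{4.13}
C^{-1}\le\frac{\mathcal G_i(t,x;s,y)}{d_i(t,x)\,d_i(s,y)}\le C\quad\mbox{for}\ 1\le t-s\le3.
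\end{equation}
Indeed, the upper bound follows from $\mathcal G_i\le C(t-s)^{-1/2}$ and the boundary gradient estimate, applied in $(t,x)$ and then in $(s,y)$. The lower bound holds at $x=y=0$ by comparison with the interval $(-h_0,h_0)$, and extends by Harnack's inequality and Hopf's barrier in each pair of variables.

Let $t\ge3$. Using (\ref{4.13}) for $w_2$ from time $t-3$, and for $w_1$ from time $t-1$, we obtain
\begin{equation}\label{4.14}
C^{-1}A(t)d_2(s,x)\le w_2(s,x)\le CA(t)\ \ (t-2\le s\le t),\qquad w_1(t,x)\le CA(t)d_1(t,x)
\end{equation}
in the respective habitats.

{\it Step 2: The difference of the prey densities.} Let $\theta(t)=\|(v_1-v_2)(t,\cdot)\|_\infty$ and $\Theta(t)=\int_0^t\theta$. We have
\[
(\partial_t-D\partial_x^2)(v_1-v_2)=(b-v_1-v_2-cu_1)(v_1-v_2)+cv_2(u_2-u_1),\qquad u_2-u_1=\frac{w-\delta w_1}{\mu_2}.
\]
Here $c/\mu_i\le C\ep$, so $cu_i\le C\ep$. Since $\inf v_0>0$, comparison with a logistic ODE shows that, for small $\ep$, $v_i\ge3b/4$ after a fixed time. From then on $b-v_1-v_2-cu_1\le-b/2$. Thus
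\[
\theta(t)\le C\ep\int_0^t\frac{e^{-b(t-s)/2}}{\sqrt{t-s}}\big(\|w(s)\|_1+\delta A(s)\big)ds.
\]
Integrating and using (\ref{4.12}), we find
\begin{equation}\label{4.15}
\Theta(t)\le C\ep\Big(\delta+\int_0^t\|w(s)\|_1\,ds\Big)\le C.
\end{equation}

{\it Step 3: A monotone quantity.} In $\Omega_1$,
\[
w_t-w_{xx}-r_1w=(r_2-r_1)w_2\ge-a\theta\,(w+w_1)-C_3Aw,
\]
where $C_3\ge1/\mu_2$. Define
\[
B(t)=a\Theta(t)+C_3\int_0^tA,\qquad F(t)=a\int_0^te^{B}\theta,\qquad z=e^Bw+Fw_1.
\]
Then $0\le B\le C$, $F\le C\Theta$, $z\ge w\ge0$, and $z_t-z_{xx}-r_1z\ge0$ in $\Omega_1$. By the maximum principle,
\[
Z(t):=\inf_{\Omega_1(t)}z/w_1
\]
is nondecreasing, and $Z(0)=\delta$.

{\it Step 4: $Z$ controls $w$.} We claim that
\begin{equation}\label{4.16}
\int_0^t\|w(s)\|_1\,ds\le C\big(Z(t)+\Theta(t)\big).
\end{equation}
Let $t\ge3$ and $t-2\le s\le t-1$. By (\ref{4.13}), $z(t,x)\ge C^{-1}d_1(t,x)\int_{\Omega_1(s)}zd_1\,dy$. Dividing by $w_1(t,x)$ and using (\ref{4.14}), we get
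\begin{equation}\label{4.17}
\int_{\Omega_1(s)}z(s,y)d_1(s,y)\,dy\le CA(t)Z(t).
\end{equation}
Now let $\chi=\sin(\pi(x-g_1)/\ell_1)$ and $\psi=\chi+\chi^2$. At the endpoints of $\Omega_1$ we have $\psi_s\ge0$ and $\psi_{xx}=2\pi^2/\ell_1^2$, and both derivatives are uniformly Lipschitz in $x$. Hence $\psi_s+\psi_{xx}+r_1\psi\ge2\pi^2/\Lambda^2-Cd_1$. Integration by parts gives
\[
\frac d{ds}\int_{\Omega_1}z\psi\ge\frac{\pi}{\Lambda}\big(z(s,g_1)+z(s,h_1)\big)+\frac{2\pi^2}{\Lambda^2}\int_{\Omega_1}z-C\int_{\Omega_1}zd_1.
\]
At the endpoints $z\ge w_2$, so by (\ref{4.14}) the boundary term is at least $C^{-1}A(t)(\ell_2-\ell_1)$. Also $\int_{\Omega_2\setminus\Omega_1}w\le CA(t)(\ell_2-\ell_1)$. Integrating in $s$ and using (\ref{4.17}) and $\psi\le Cd_1$, we obtain
\begin{equation}\label{4.18}
\int_{t-2}^{t-1}\big[\|w(s)\|_1+A(t)(\ell_2-\ell_1)(s)\big]ds\le CA(t)Z(t).
\end{equation}

Put $Y=\|w\|_1+\ell_2-\ell_1$. The Stefan conditions give
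\[
Y'=\int r_2w\,dx+\int(r_2-r_1)w_1\,dx\le C(Y+\theta+\delta).
\]
We have $Y(0)\le C\delta$. For $t\ge3$, (\ref{4.18}) gives $Y(s)\le CZ(t)$ at some $s\in[t-2,t-1]$. Gronwall's inequality therefore yields $Y(t)\le C(Z(t)+\Theta(t))$ for every $t\le T$. As $Z+\Theta$ is nondecreasing, this bounds the parts of the integral in (\ref{4.16}) where $s\le3$ or $s\ge t-1$. For the remaining part, add the inequalities (\ref{4.18}) at the times $t-j\ge3$, $j=0,1,\dots$. By (\ref{4.14}) and (\ref{4.12}), $\sum_jA(t-j)\le C\int_0^\infty A\le C$. This proves (\ref{4.16}).

{\it Step 5: Conclusion.} From (\ref{4.15}), (\ref{4.16}) and $\delta\le Z$ we get $\Theta\le C\ep(Z+\Theta)$. If $\ep_0$ is small, then $F\le Z/2$, and hence $e^Bw\ge(Z-F)w_1\ge\delta w_1/2$. Thus $w_2\ge(1+\delta')w_1$ for $t\le T$, with some $\delta'>0$.

Suppose $T<\infty$. All fronts have nonzero speed at time $T$; for $T=0$ this is the assumption $\varphi'(\pm h_0)\ne0$. So if two corresponding fronts coincide at time $T$, that of $w_2$ is strictly faster. Consequently $\Omega_1\subset\Omega_2$ for a short time after $T$. During that time the maximum principle in $\Omega_1$ gives $w_1\le(1+\delta')^{-1}e^{C(t-T)}w_2$. This contradicts the maximality of $T$.\fin

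\section{Discussion}

Together with \cite{WZ}, Theorem \ref{th3.1} determines the limit of every solution of (\ref{1.2}), for all positive coefficients. It is $(0,b)$ under vanishing, $(1,0)$ under spreading with $b\le c$, and $(u^*,v^*)$ under spreading with $b>c$. The size of $ac$ plays no role in this classification.

The criteria for spreading behave quite differently from those for (\ref{1.1}). A sufficiently large $\mu$ still guarantees that a released natural enemy becomes established. By Theorem \ref{th4.1}, however, an increase of $\mu$ can turn success into failure, even when the prey is initially very close to its carrying capacity. By Theorem \ref{th4.2}, this cannot happen when the release is small enough or the predation is weak enough.

Some questions are not settled here. Our examples have large $a$ and nonconstant $v_0$, and $\ep_0$ in Theorem \ref{th4.2} depends on the data. We do not know whether $\mu_*=\mu^*$ always holds when $ac<1$, or when $v_0\equiv b$. We also do not determine the exact speed of the fronts.

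\appendix
\vskip 20pt\noindent{\bf\LARGE Appendix}

\section{Solutions of the integral equation (\ref{4.2})}

{\bf Proof of Proposition \ref{p4.1}.} We first replace $G$ by a sum of point masses $\gamma_j$ at times $s_j$, which represent short outbreaks, and then approximate. Extend $k_m$ by zero to $t<0$. It is then continuous in $(m,t)$.

{\it Step 1: The times.} Since $\cS$ and $\cV$ are at positive distance, they are covered by finitely many disjoint compact intervals in $(0,\infty)$, none of which meets both sets. After inserting further intervals, we may label them $I_1<I_2<\dots<I_n$, $n\ge2$, in such a way that $\cS\subset S_n$ and $\cV\subset V_n$, where
\[
S_j=I_j\cup I_{j-2}\cup\cdots,\qquad V_j=I_{j-1}\cup I_{j-3}\cup\cdots.
\]
Note that $S_{j+1}=I_{j+1}\cup V_j$ and $V_{j+1}=S_j$. Choose $m_j$ strictly between $I_j$ and $I_{j+1}$. The mean $t^{-1}\int_0^tK$ decreases from $\infty$ to $0$, so it equals $m_j$ at some $t=\tau_j>0$. Hence
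\begin{equation}\label{A.1}
k_m(\tau_j)=\tau_j(m-m_j).
\end{equation}
Put $s_1=1$, $s_{j+1}=s_j+\tau_j$ and $T_0=s_n+1$.

{\it Step 2: The masses.} For positive $\gamma_1,\dots,\gamma_n$ define continuous functions of $m$ by
\[
y_1=0,\qquad y_j(m)=\sum_{i<j}k_m(s_j-s_i)\gamma_ie^{y_i(m)}.
\]
We claim that for $2\le j\le n$ and every $R>0$ one can choose $\gamma_1,\dots,\gamma_{j-1}$ so that
\begin{equation}\label{A.2}
\min_{S_j}y_j-\max_{V_j}y_j\ge R.
\end{equation}
For $j=2$ this follows from $y_2=\gamma_1\tau_1(m-m_1)$. Assume the claim for some $j<n$, and consider $z(m)=(m-m_j)e^{y_j(m)}$. This function is positive on $I_{j+1}$. On $S_j\cup V_j$ it is negative, and there $m_j-m$ lies between two fixed positive constants. If we arrange (\ref{A.2}) with a sufficiently large $R$, then $\max_{S_j}z<\min_{V_j}z$. Therefore
\[
\min_{S_{j+1}}z>\max_{V_{j+1}}z.
\]
By (\ref{A.1}), $y_{j+1}$ is the sum of $\gamma_j\tau_jz$ and a continuous function independent of $\gamma_j$. Letting $\gamma_j\to\infty$ proves the claim for $j+1$.

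Use (\ref{A.2}) for $j=n$ with $R$ so large that $\min_{\cS}me^{y_n}>\max_{\cV}me^{y_n}$. For large $\gamma_n$, the positive function
\[
X(m)=m\sum_{j=1}^n\gamma_je^{y_j(m)}
\]
then satisfies $\min_{\cS}X>\max_{\cV}X$. Fix these masses, and choose $\lambda_0,\delta>0$ with
\begin{equation}\label{A.3}
X\ge\lambda_0+5\delta\ \ \mbox{on}\ \cS,\qquad X\le\lambda_0-5\delta\ \ \mbox{on}\ \cV.
\end{equation}

{\it Step 3: Approximation on $[0,T_0]$.} For $l\ge2$, add to $l^{-1}e^{-\lambda_0t}$ nonnegative continuous functions of integral $\gamma_j$ supported in $|t-s_j|\le1/l$, $j=1,\dots,n$. Call the sum $\hat G_l$. Then $\ln\hat G_l+\lambda_0t$ is constant for $t\ge T_0$, so it is a continuous function of $e^{-bt}\in[0,1]$. By Weierstrass's theorem there is $G_l$ of the form (\ref{4.3}) with $|\ln G_l-\ln\hat G_l|\le1/l$ on $[0,\infty)$. The measures $G_l\,dt$ converge weakly on $[0,T_0]$ to the point masses $\gamma_j$ at $s_j$, and
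\begin{equation}\label{A.4}
G_l(t)\le3l^{-1}e^{-\lambda_0t}\quad\mbox{for}\ t\ge T_0.
\end{equation}

Let $y^*_m(t)=\sum_jk_m(t-s_j)\gamma_je^{y_j(m)}$, so that $y_m^*(s_j)=y_j(m)$. Let $Y-1$ be the maximum of $y_m^*(t)$ over $m\in\cS\cup\cV$ and $0\le t\le T_0$. The truncated Volterra equation
\[
y(t)=\int_0^tk_m(t-s)\,e^{\min\{y(s),Y\}}G_l(s)\,ds
\]
has a Lipschitz nonlinearity, so it has a unique continuous solution $y_{l,m}$ on $[0,T_0]$. These solutions are uniformly bounded and equicontinuous. If $l\to\infty$ and the parameters converge to $m$, any uniform limit $y$ satisfies
\[
y(t)=\sum_jk_m(t-s_j)\gamma_je^{\min\{y(s_j),Y\}}.
\]
Induction on $j$ gives $y(s_j)=y_j(m)$, and so $y=y_m^*$. By compactness, $y_{l,m}\to y_m^*$ uniformly in $t$ and $m$. For large $l$ the truncation is therefore inactive, and $P=G_le^{y_{l,m}}$ solves (\ref{4.2}) on $[0,T_0]$ with $G=G_l$. Moreover $m\int_0^{T_0}P\to X(m)$ uniformly on $\cS\cup\cV$. In view of (\ref{A.3}), for large $l$ assertion (a) holds, and $m\int_0^{T_0}P\le\lambda_0-4\delta$ on $\cV$.

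{\it Step 4: Large times.} Let $m\in\cV$ and continue $P$ beyond $T_0$. As long as $m\int_0^tP\le\lambda_0-3\delta$, the bound $k_m(t-s)\le mt$ and (\ref{A.4}) give $P(t)\le3l^{-1}e^{-3\delta t}$. Hence
\[
m\int_0^tP\le\lambda_0-4\delta+\frac{m}{l\delta}<\lambda_0-3\delta,
\]
provided $l>\delta^{-2}\max\cV$. So $P$ exists for all time and (b) holds. Fix such an $l$. Then $P\le e^YG_l$ on $[0,T_0]$, and together with the preceding estimate this gives $P\le Ce^{-\delta t}$ uniformly in $m$.\fin

\end{document}
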